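\documentclass[12pt]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newdefinition{example}[theorem]{Example}
\newproof{proof}{Proof}
\newproof{poIso}{Proof of Theorem \ref{T:iso}}
\newproof{poSim}{Proof of Theorem \ref{T:sim}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\sap}{\sigma_{\rm ap}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\allowdisplaybreaks[1]

\begin{document}

\begin{frontmatter}

\title{Lifting roots of hereditary polynomials}
\author{Claude}
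\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every isosymmetry extends to the direct sum of a self-adjoint operator and a direct integral of real $2\times2$ matrices of determinant one. This solves the model problem that Stankus treated under additional hypotheses. We also determine all Hermitian polynomials $p(x,y)$ for which every operator root is similar to a part of a normal root. They include every polynomial that defines a nonsingular real curve. For commuting tuples, we obtain the same conclusion on polynomially convex, strongly pseudoconvex domains.
\end{abstract}

\begin{keyword}
isosymmetry \sep hereditary root \sep subnormal operator \sep similarity
\MSC[2020] 47A45 \sep 47A13 \sep 47B20
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{S:intro}

The hereditary functional calculus goes back to Agler \cite{Agler}. For a polynomial $p(x,y)=\sum c_{jk}x^jy^k$ and a bounded operator $T$ on a complex Hilbert space $\calH$, one puts
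\[p(T)=\sum_{j,k}c_{jk}T^{*j}T^k,\]
and calls $T$ a \textit{root} of $p$ if $p(T)=0$. A \textit{part} of an operator is its restriction to an invariant subspace, taken up to unitary equivalence. Parts of roots are again roots, so it is natural to seek a small supply of concrete roots of which all others are parts. The unitary operators serve this purpose for $xy-1$, and Agler and Stankus \cite{AS} found such a model for $(xy-1)^2$. For general $p$, matrix roots were studied by Agler, Helton and Stankus \cite{AHS} and operator roots by Stankus \cite{StankusThesis,Stankus}.

The main subject of \cite{StankusThesis} is the polynomial $(xy-1)(x-y)$. Its roots, the solutions of
\[T^{*2}T-T^*T^2+T-T^*=0,\]
are called \textit{isosymmetries}. They include all isometries and all self-adjoint operators. Stankus described several subclasses. An isosymmetry is subnormal if it is hyponormal, if it is contractive, or if its imaginary part is semidefinite. It is a part of a direct integral of rank one perturbations of the shift if $T^*T\geq I$, and it is a direct integral of matrices of size at most two if its spectrum has no interior. Later papers \cite{DK,Rabaoui} deal with algebraic and spectral properties of higher order isosymmetries, and Le \cite{Le} showed that the algebraic ones are nilpotent perturbations of isosymmetries. To our knowledge, the general case has remained open.

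\begin{question}
Is there a concrete model for all isosymmetries? In particular, is each of them a part of a direct integral of isosymmetric matrices?
\end{question}

Our first result gives an affirmative answer.

\begin{theorem}
\label{T:iso}
Let $T$ be a bounded operator and $c=\max\{1,\|T\|\}$. Then $T$ is an isosymmetry if and only if there are bounded self-adjoint operators $A$ and $\Theta$, with $\|A\|\leq c$, such that $T$ is a part of
\begin{align}
\label{Eqn:model}
A\oplus\begin{pmatrix}c\cos\Theta&-c^{-1}\sin\Theta\\ c\sin\Theta&c^{-1}\cos\Theta\end{pmatrix}.
\end{align}
\end{theorem}

We shall deduce this from a matrix model for all equations of the form $a(T)^*a(T)=b(T)^*b(T)$.

One would also like to know when $1\times1$ matrices are enough. Assume from now on that $p$ is nonzero and \textit{Hermitian}, that is, $c_{jk}=\overline{c_{kj}}$. We write
\[\rho(z)=p(\bar z,z),\qquad \Gamma=\{z:\rho(z)=0\}.\]
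A point of $\Gamma$ is \textit{singular} if $\nabla\rho$ vanishes there, and \textit{regular} otherwise. A normal operator is a root of $p$ precisely when its spectrum lies in $\Gamma$. Putinar and Scheiderer \cite{PS2} investigated the equations all of whose roots are subnormal. They found two obstructions among matrices: non-orthogonal eigenvectors and Jordan blocks. The first can be removed by a similarity. The second occurs only at singular points where the Laplacian $\Delta\rho$ vanishes. Infinite dimensional spaces present further obstructions, since the Dirichlet shift is a root of $(xy-1)^2$ and is not similar to an isometry. This raises the following question.

\begin{question}
For which $p$ is every root similar to a part of a normal root?
\end{question}

The answer involves the position of the singular points relative to the whole curve. Let $G$ denote the union of the unbounded components of $\C\setminus\Gamma$.

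\begin{theorem}
\label{T:sim}
Every root of $p$ is similar to a part of a normal root of $p$ if and only if each singular point $a\in\Gamma$ satisfies $\Delta\rho(a)\neq0$ and at least one of the following conditions:
\begin{enumerate}[(i)]
\item $p(\bar a,y)=0$ for all $y$;
\item every $z$ sufficiently close to $a$ with $\rho(z)\,\Delta\rho(a)>0$ belongs to $G$.
\end{enumerate}
In particular, if $\Gamma$ has no singular points, then every root of $p$ is similar to a subnormal operator.
\end{theorem}

For operators with spectrum on a curve, there are resolvent criteria for similarity to a normal operator (see \cite{DEY} and the references therein). They do not cover our situation, in which the spectrum may contain both sides of an oval of $\Gamma$.

Part of our argument works for commuting tuples. Athavale \cite{Athavale} proved that spherical isometries are subnormal, whereas the equation of a strongly pseudoconvex boundary may have roots that are not subnormal \cite{PS1,PS2}. Theorem \ref{T:tuples} below shows that, in the polynomially convex case, Athavale's theorem survives up to similarity.

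\section{Hereditary calculus and matrix models}

We first fix some notation. For a commuting $d$-tuple $T$ and $x,y\in\C^d$, we define $p(T)$, $\rho$ and $\Gamma$ as above, with $j$ and $k$ read as multiindices. We write $\sap(T)$ for the joint approximate point spectrum. For a holomorphic function $f$, we put $\bar f(x)=\overline{f(\bar x)}$. The letter $C$ denotes positive constants that may change from line to line.

The polynomials $f$ with $f(T)=0$ form an ideal (see \cite[Proposition 2.2]{Le} or \cite[Section 3]{PS2}), because $(x^jfy^k)(T)=T^{*j}f(T)T^k$. Furthermore, if $\xi_n$ are unit vectors and $(T_j-a_j)\xi_n\to0$ for all $j$, then
\begin{align}
\label{Eqn:approx}
\inner{f(T)\xi_n}{\xi_n}\to f(\bar a,a)
\end{align}
for every polynomial $f$. Hence $\sap(T)\subseteq\Gamma$ whenever $T$ is a root of $p$.

Let $S^*$ be the backward shift on $\ell^2$ and let $c>0$. If $q$ is a nonzero polynomial of one variable, then $\ker q(cS^*)$ consists of the square summable solutions of a linear recurrence. It is finite dimensional, and the eigenvalues of $cS^*$ on it are the zeros of $q$ in $\{|z|<c\}$, counted with multiplicity. Our model combines the classical backward shift model of a contraction \cite{NF} with a lurking isometry argument.

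\begin{theorem}
\label{T:ranktwo}
Let $a$ and $b$ be linearly independent polynomials of degree at most $n$, and let $p(x,y)=\bar a(x)a(y)-\bar b(x)b(y)$. Suppose $T$ is a root of $p$ and $\|T\|\leq c$, where $c>0$. For $|\zeta|=1$, let $R_\zeta$ be the restriction of $cS^*$ to $\calM_\zeta=\ker(a-\zeta b)(cS^*)$. Then each $R_\zeta$ is a root of $p$ of size at most $n$, and $T$ is a part of
\[cW\oplus\int^{\oplus}R_{\zeta(t)}\,d\mu(t)\]
for some measure $\mu$, some measurable unimodular function $\zeta(t)$, and some unitary operator $W$ with $p(cW)=0$.
\end{theorem}

\begin{proof}
The assertion about $R_\zeta$ follows from $a(R_\zeta)=\zeta b(R_\zeta)$ and the preceding paragraph. Define positive operators $D$ and $D_\infty$ by
\[D^2=I-c^{-2}T^*T,\qquad D_\infty^2=\lim_{k\to\infty}c^{-2k}T^{*k}T^k,\]
where the limit is strong. Since $T$ is a root of $(1-c^{-2}xy)p$ and of $(xy)^kp$, we have
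\begin{align}
\label{Eqn:defects}
\|Da(T)\xi\|=\|Db(T)\xi\|,\qquad\|D_\infty a(T)\xi\|=\|D_\infty b(T)\xi\|
\end{align}
for all $\xi\in\calH$.

The formula $cVD_\infty=D_\infty T$ defines an isometry $V$ on the closed range of $D_\infty$, and $p(cV)=0$ by \eqref{Eqn:defects}. Let $W$ be the minimal unitary extension of $V$. The identity $\|a(cW)\eta\|=\|b(cW)\eta\|$ holds on the dense set of vectors $\eta=W^{-k}D_\infty\xi$, so $p(cW)=0$.

Again by \eqref{Eqn:defects}, there is a unitary operator $U$ on a Hilbert space containing $\calH$ such that $UDb(T)=Da(T)$. By the spectral theorem, we may take $U$ to be multiplication by a unimodular function $\zeta(t)$ on some $L^2(\mu)$. Put
\[J\xi=(c^{-k}DT^k\xi)_{k\geq0}\in\ell^2\otimes L^2(\mu)=L^2(\mu,\ell^2).\]
A telescoping sum gives $\|D_\infty\xi\|^2+\|J\xi\|^2=\|\xi\|^2$. Moreover, $JT=(cS^*\otimes I)J$, and
\[\big(a(cS^*)\otimes I-b(cS^*)\otimes U\big)J\xi=\big(c^{-k}(Da(T)-UDb(T))T^k\xi\big)_{k\geq0}=0.\]
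Thus $(J\xi)(t)\in\calM_{\zeta(t)}$ almost everywhere, and $\xi\mapsto D_\infty\xi\oplus J\xi$ is the required isometric embedding.
\end{proof}

We are now ready to answer Question 1.

\begin{poIso}
Let $R$ be the second summand in \eqref{Eqn:model}. Its entries commute and its determinant is $I$, so $R+R^{-1}=(c+c^{-1})(\cos\Theta\oplus\cos\Theta)$. Multiplying $R+R^{-1}=R^*+R^{*-1}$ by $R^*$ on the left and by $R$ on the right shows that $R$ is an isosymmetry. Hence so is every part of \eqref{Eqn:model}.

For the converse, take $a(z)=z^2+1+iz$ and $b(z)=z^2+1-iz$. Then
\[\bar a(x)a(y)-\bar b(x)b(y)=2i(xy-1)(x-y),\]
so Theorem \ref{T:ranktwo} applies. If $c>1$, the spectrum of $cW$ lies in $\{c,-c\}$ and $cW$ is self-adjoint. If $c=1$, write $W=e^{i\Theta}$ and note that $e^{i\Theta}\oplus e^{-i\Theta}$ is unitarily equivalent to the second summand in \eqref{Eqn:model}.

It remains to identify the blocks $R_\zeta$. Up to a nonzero factor, $a-\zeta b$ is either $z$ or $z^2-sz+1$ with $s$ real. Non-real zeros occur in conjugate pairs, so a one dimensional block is a real number of modulus less than $c$. If $\dim\calM_\zeta=2$, then $\calM_\zeta$ consists of all solutions of
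\[c^2u_{k+2}-scu_{k+1}+u_k=0.\]
Apply the Gram--Schmidt process to the solutions with $(u_0,u_1)=(0,1)$ and $(1,0)$, in this order. In the resulting basis, which depends continuously on $s$, the matrix of $R_\zeta$ is real and has determinant one. The identity $\|R_\zeta u\|^2=c^2(\|u\|^2-|u_0|^2)$ shows that $R_\zeta^*R_\zeta$ is diagonal with first entry $c^2$. Its second entry must then be $c^{-2}$. Consequently, $R_\zeta$ is the product of a rotation and $\operatorname{diag}(c,c^{-1})$, and the angle of rotation is a bounded Borel function of $s$. Collecting the blocks of each size yields \eqref{Eqn:model}.
\end{poIso}

\section{Local intertwiners and applications}

Let $T$ be a commuting tuple that is a root of $p$. By an \textit{intertwiner} we mean a bounded operator $J$ such that $JT_j=N_jJ$ for all $j$, where $N$ is a commuting normal tuple with $p(N)=0$. We say that $J$ \textit{detects} a point $a\in\C^d$ if there is a constant $C$ with
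\begin{align}
\label{Eqn:detect}
\|\xi\|\leq C\Big(\|J\xi\|+\sum_j\|(T_j-a_j)\xi\|\Big)\qquad(\xi\in\calH).
\end{align}
Our first observation reduces the similarity problem to a local one. We use the standard facts that $\sap(T)$ is compact, is nonempty on any nonzero Banach space, and satisfies the polynomial spectral mapping theorem \cite{Muller}.

\begin{proposition}
\label{P:glue}
If each point of $\sap(T)$ is detected by some intertwiner, then $T$ is similar to a part of a normal root of $p$.
\end{proposition}

\begin{proof}
The points detected by a given intertwiner form an open set that contains the complement of $\sap(T)$. By compactness, a finite direct sum $J$ of intertwiners detects every point of $\C^d$. The inequalities \eqref{Eqn:detect} pass to the operators induced on the Banach space $\ell^\infty(\calH)/c_0(\calH)$. There the kernel of $J$ is invariant for $T$, and the restriction of $T$ to it has no joint approximate eigenvalue. This kernel is therefore zero, which means that $J$ is bounded below on $\calH$. Hence $T$ is similar to the restriction of $N$ to $J\calH$.
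\end{proof}

We next construct intertwiners at regular points, with no hypothesis on the spectrum. The localization by quotient spaces follows the idea of Putinar \cite{Putinar}, and the correction in Step 3 uses Rosenblum's operator equation \cite{Rosenblum}.

\begin{proposition}
\label{P:regular}
Let $T$ be a single operator with $p(T)=0$. Then every regular point $a\in\Gamma$ is detected by an intertwiner.
\end{proposition}

\begin{proof}
Extend a real analytic parametrization of $\Gamma$ near $a$ to a univalent function $\varphi$ with $\varphi(0)=a$. Then $p(\bar\varphi(v),\varphi(w))=(w-v)u(v,w)$, where $u$ is holomorphic and $u(0,0)\neq0$. After rescaling, we may assume that $\varphi$ is univalent for $|w|<5$ and that $u$ has no zeros for $|v|,|w|<5$. Put $Z(w)=\varphi(w)-T$.

Expand $p(x,y)-p(x',y')$ as a combination of $x-x'$ and $y-y'$, and evaluate hereditarily at $T$ in the primed variables. After substituting $x=\bar\varphi(v)$, $y=\varphi(w)$ and dividing by $u$, we obtain
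\begin{align}
\label{Eqn:division}
(w-v)I=\beta(v,w)Z(w)-Z(\bar v)^*\alpha(v,w)
\end{align}
with holomorphic operator valued functions $\alpha$ and $\beta$. Taking $v=\bar w$ gives
\begin{align}
\label{Eqn:lower}
|\im w|\,\|\xi\|\leq C\|Z(w)\xi\|\qquad(|w|\leq4).
\end{align}
For non-real $w$ with $|w|\leq 4$, let $L(w)=(Z(w)^*Z(w))^{-1}Z(w)^*$ and
\[R(w)=\alpha(w,w)L(w)+L(\bar w)^*\beta(w,w)\big(I-Z(w)L(w)\big).\]
Since $I-ZL$ is an orthogonal projection, $L(w)$ and $R(w)$ have norm at most $C/|\im w|$. Using \eqref{Eqn:division} with $v=w$, we find
\begin{align}
\label{Eqn:R}
R(w)Z(w)=\alpha(w,w),\qquad Z(\bar w)^*R(w)=\beta(w,w).
\end{align}
On the circle $|w|=3$ we have $|9-w^2|=6|\im w|$, so $(9-w^2)L(w)$ and $(9-w^2)R(w)$ are bounded there.

\textit{Step 1: a symmetric form.} Let $F$ be the Hilbert space of $\calH$-valued Laurent series $f=\sum f_kw^k$ on the annulus $1<|w|<4$ with
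\[\|f\|^2=\sum_{k<0}\|f_k\|^2+\sum_{k\geq0}16^k\|f_k\|^2<\infty,\]
and let $E\subset F$ be the subspace of power series. Put $\calE=E/\overline{ZE}$ and $\calF=F/\overline{ZF}$, and let $Q:\calE\to\calF$ be induced by the inclusion. Multiplication by $w$ induces operators $Y$ on $\calE$ and $X$ on $\calF$. They satisfy $QY=XQ$, $\|Y\|\leq4$ and $\|X^{-1}\|\leq1$. For $f,g\in E$, define
\[B(f,g)=\frac1{2\pi i}\int_{|w|=3}(9-w^2)\inner{R(w)f(w)}{g(\bar w)}\,dw.\]
By \eqref{Eqn:R} and Cauchy's theorem, $B(Zf,g)=B(f,Zg)=0$. Thus $B$ is a bounded sesquilinear form on $\calE$, and clearly $B(Yh,k)=B(h,Yk)$.

\textit{Step 2: positivity.} We claim that for some $C_1>0$,
\begin{align}
\label{Eqn:positive}
\re B(h,h)+C_1\|Qh\|^2\geq C_1^{-1}\|h\|^2\qquad(h\in\calE).
\end{align}
Otherwise there are unit vectors $h_n$ with $Qh_n\to0$ and $\limsup\re B(h_n,h_n)\leq0$. Choose representatives $f_n\in E$ of norm one and $g_n\in F$ such that $f_n-Zg_n\to0$ in $F$. By \eqref{Eqn:lower}, $\|g_n(w)\|\leq C/|\im w|$ on each compact subset of the annulus. Since $\log\|g_n\|$ is subharmonic and $\log|\im w|$ is locally integrable, the $g_n$ are locally uniformly bounded. In particular, their principal parts
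\[\gamma_n(w)=\sum_{k\geq0}\gamma_{n,k}w^{-k-1}\]
satisfy $\|\gamma_{n,k}\|\leq C2^k$. Replace $f_n$ by the representative $f_n-Z(g_n-\gamma_n)$ of $h_n$. Then $f_n-Z\gamma_n\to0$ in $F$. Comparing $L^2$ norms on the circle $|w|=4$, we get
\begin{align}
\label{Eqn:mass}
1\leq\|f_n\|^2\leq C\sum_{k\geq0}16^{-k}\|\gamma_{n,k}\|^2+o(1).
\end{align}
Also, \eqref{Eqn:division} gives, uniformly for $|w|=3$ and $|v|=7/2$,
\begin{align}
\label{Eqn:paired}
(w-v)\inner{\gamma_n(w)}{\gamma_n(\bar v)}
&=\inner{\beta(v,w)f_n(w)}{\gamma_n(\bar v)}\notag\\
&\quad-\inner{\alpha(v,w)\gamma_n(w)}{f_n(\bar v)}+o(1).
\end{align}
The first term on the right is holomorphic in $w$ for $|w|<4$, and the second is holomorphic in $v$ for $|v|<4$. Multiplying by $w^kv^j$ and integrating over both circles therefore shows that
\[\inner{\gamma_{n,k+1}}{\gamma_{n,j}}-\inner{\gamma_{n,k}}{\gamma_{n,j+1}}\to0.\]
Along a subsequence, $\inner{\gamma_{n,k}}{\gamma_{n,j}}\to m_{j+k}$ for all $j,k$, where the Hankel matrix $(m_{j+k})$ is positive semidefinite and $m_{2k}\leq C4^k$. By Hamburger's theorem, the $m_k$ are the moments of a positive measure on $[-2,2]$. Hence $m_{2k}\leq4^km_0$, and \eqref{Eqn:mass} forces $m_0>0$ by dominated convergence.

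Now multiply \eqref{Eqn:paired} by $(2\pi i)^{-2}(9-w^2)/(w-v)$ and integrate over both circles. The left-hand side tends to $9m_0-m_2$. The first term on the right contributes zero. By Cauchy's formula in $v$ and by \eqref{Eqn:R}, the second contributes
\[\frac1{2\pi i}\int_{|w|=3}(9-w^2)\inner{R(w)Z(w)\gamma_n(w)}{f_n(\bar w)}\,dw=B(h_n,h_n)+o(1).\]
So $B(h_n,h_n)\to9m_0-m_2\geq5m_0>0$. This contradiction proves \eqref{Eqn:positive}.

\textit{Step 3: the intertwiner.} Give $\calE$ the equivalent inner product
\[[h,k]=\tfrac12\big(B(h,k)+\overline{B(k,h)}\big)+C_1\inner{Qh}{Qk}.\]
Then $[Yh,k]-[h,Yk]=C_1\inner{(X-X^*)Qh}{Qk}$. It follows that $Y=A_0+DQ$, where $A_0$ is self-adjoint and $D:\calF\to\calE$ is bounded. Let $P$ be the spectral projection of $A_0$ for $[-1/2,1/2]$ and let $A$ be the restriction of $A_0$ to $P\calE$. The norm convergent series
\[M=-\sum_{k\geq0}A^kPDX^{-k-1}\]
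solves $MX-AM=-PD$. Therefore $J_0=P+MQ$ satisfies
\[J_0Y=AP+PDQ+MXQ=AJ_0.\]
Let $\iota\xi\in\calE$ be the class of the constant function $\xi$, so that $\iota T=\varphi(Y)\iota$. Then $J=J_0\iota$ satisfies $JT=\varphi(A)J$, and $\varphi(A)$ is normal with spectrum in $\Gamma$.

\textit{Step 4: detection.} Suppose that $\|\xi_n\|=1$, $J\xi_n\to0$ and $(T-a)\xi_n\to0$. Put $h_n=\iota\xi_n$. Then $(\varphi(Y)-a)h_n\to0$, and $Yh_n\to0$ because $(\varphi(w)-a)/w$ has no zeros. We obtain successively
\[Qh_n=X^{-1}QYh_n\to0,\qquad A_0h_n\to0,\qquad(I-P)h_n\to0.\]
Since $Ph_n=J\xi_n-MQh_n\to0$ as well, $h_n\to0$. So there are $g_n\in E$ with $\xi_n-Zg_n\to0$ in $E$, and
\[Z(w)\Big(\frac{\xi_n}{\varphi(w)-a}-g_n(w)\Big)=\xi_n-Z(w)g_n(w)+\frac{(a-T)\xi_n}{\varphi(w)-a}\to0\]
uniformly on $|w|=3$. Applying $(9-w^2)L(w)$ and integrating over this circle gives $9\xi_n/\varphi'(0)\to0$, which is absurd.
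\end{proof}

Propositions \ref{P:glue} and \ref{P:regular} already prove Theorem \ref{T:sim} for nonsingular curves. Similarity cannot be replaced by unitary equivalence in that statement.

\begin{example}
Multiplication by $z$ on the space with orthogonal basis $\{z^k\}_{k\geq0}$ and $\|z^k\|^2=2-4^{-k}$ is a root of $(xy-1)(4xy-1)$. Here $\Gamma$ consists of two concentric circles. The first two weights of this shift are $\sqrt{7/4}$ and $\sqrt{31/28}$, so it is not even hyponormal.
\end{example}

Our second construction allows singularities and works in any number of variables, but it requires the spectrum to lie on one side of the zero set. We need two preliminary facts.

Let $K\supseteq\sap(T)$ be compact and polynomially convex. Let $W\supset K$ be a bounded open polynomial polyhedron, and put $\widetilde W=\{(x,y):\bar x,y\in W\}$. For every polynomial $f(y)$, the spectral radius of $f(T)$ is at most $\max_K|f|$. The left multiplications by the $T_j^*$ and the right multiplications by the $T_j$ thus have joint spectrum inside $\widetilde W$, relative to the commutative Banach algebra they generate. Applying their holomorphic functional calculus \cite[Chapter III]{Gamelin} to the identity operator, we extend $h\mapsto h(T)$ continuously to $\calO(\widetilde W)$. Polynomials are dense in this space. Hence \eqref{Eqn:approx} remains valid, and $(fh)(T)=0$ whenever $f(T)=0$.

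The second fact concerns a polynomial $r$ with $r(T)=0$. By Cartan's Theorem B and the open mapping theorem, $\calO(\widetilde W)/r\calO(\widetilde W)$ is isomorphic, as a Fr\'echet space, to the space of sections of the sheaf $\calO/r\calO$ over $\widetilde W$ \cite[Chapter VIII]{GR}. Suppose that near each point of $\widetilde W$, a sequence $h_n\in\calO(\widetilde W)$ is congruent modulo $r$ to a uniformly convergent sequence of holomorphic functions. Then the local limits are congruent to a single $h\in\calO(\widetilde W)$, and $h_n(T)\to h(T)$ in norm.

The contour shift in the next proof is the one familiar from Bergman kernel asymptotics \cite{BBS}. We abbreviate $r(\bar z,z)$ to $r(z)$.

\begin{proposition}
\label{P:convex}
Let $T$ be a commuting $d$-tuple that is a root of the Hermitian polynomials $p$ and $r$. Let $K\supseteq\sap(T)$ be compact and polynomially convex, and let $\Lambda\subseteq K$ be compact. Suppose that $r=0$ on $\Lambda$, that the complex Hessian of $r$ is positive definite on $\Lambda$, and that $r<0$ on $(K\cap U)\setminus\Lambda$ for some neighborhood $U$ of $\Lambda$. Then there is an intertwiner that detects every point of $\Lambda$.
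\end{proposition}

\begin{proof}
Write $\Lambda_t=\{z:\operatorname{dist}(z,\Lambda)<t\}$. By Taylor's formula,
\begin{align}
\label{Eqn:phase}
r(x,b)+r(b',y)-r(b',b)=r(x,y)-(b'-x)^{\top}M(x,y,b',b)(b-y),
\end{align}
where $M$ is a matrix polynomial and $M(\bar a,a,\bar a,a)$ is the complex Hessian of $r$ at $a$. Choose positive constants $\delta,c,C_0$ such that $\Lambda_{4\delta}\subseteq U$ and
\[\re(\bar s^{\top}Ms)\geq2c|s|^2\quad(s\in\C^d),\qquad\|M\|\leq C_0\]
whenever $\bar x,y,\overline{b'},b$ lie within $4\delta$ of one point of $\Lambda$. For such $y$ and $b$, \eqref{Eqn:phase} with $x=\bar y$ and $b'=\bar b$ gives
\begin{align}
\label{Eqn:gauss}
\re r(\bar b,y)\leq\tfrac12\big(r(b)+r(y)\big)-c|y-b|^2.
\end{align}
Fix $0<\epsilon<\min\{\delta/8,c\delta/(4C_0)\}$. Take $0<\eta<c\epsilon^2/2$ so small that $r<-2\eta$ on $(K\cap\overline{\Lambda_{3\delta}})\setminus\Lambda_\epsilon$. Finally, choose $W$ so close to $K$ that
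\[r<\eta\ \text{ on }W\cap\Lambda_{3\delta},\qquad r<-2\eta\ \text{ on }(W\cap\Lambda_{3\delta})\setminus\Lambda_\epsilon.\]

\textit{Step 1: peak functions.} Let $0\leq\theta\leq1$ be smooth, equal to $1$ for $|s|\leq\delta$ and supported in $|s|<2\delta$. For $b\in\Lambda_\delta$ and $n\geq1$, put
\[e_{n,b}(y)=\theta(y-b)\exp\big(n\,r(\bar b,y)-n\,r(b)/2\big).\]
By \eqref{Eqn:gauss}, $|e_{n,b}(y)|\leq\exp(n\,r(y)/2-nc|y-b|^2)$. Hence on $W$ we have $|e_{n,b}|\leq e^{n\eta/2}$ and $|\bar\partial e_{n,b}|\leq Ce^{n(\eta/2-c\delta^2)}$. Let $F_{n,b}$ be the Bergman projection of $e_{n,b}$ on $W$. H\"ormander's $L^2$ estimate \cite[Theorem 4.4.2]{Hormander} and interior estimates for $\bar\partial$ show that
\[F_{n,b}-e_{n,b}=O\big(e^{n(\eta/2-c\delta^2)}\big)\]
on compact subsets of $W$, uniformly in $b$.

\textit{Step 2: asymptotics.} For a polynomial $q(x,y,b',b)$, define $H_n^q\in\calO(\widetilde W)$ by
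\[H_n^q(x,y)=n^d\int_{\Lambda_\delta}q(x,y,\bar b,b)\,\overline{F_{n,b}(\bar x)}\,F_{n,b}(y)\,dV(b).\]
Replacing $F_{n,b}$ by $e_{n,b}$ produces an error that tends to zero locally uniformly. With $z=\bar x$, we have
\begin{align}
\label{Eqn:product}
|e_{n,b}(z)e_{n,b}(y)|\leq\exp\Big(\frac n2\big(r(z)+r(y)\big)-nc|z-b|^2-nc|y-b|^2\Big),
\end{align}
and the left-hand side vanishes unless $z,y\in\Lambda_{3\delta}$. By the choice of $\eta$ and $W$, it follows that $H_n^q\to0$ locally uniformly on the open set where $|z-y|>\epsilon$ or $\operatorname{dist}(y,\Lambda)>\epsilon$.

The rest of $\widetilde W$ lies in the open set where $|z-y|<2\epsilon$ and $y\in\Lambda_{2\epsilon}$. There, by \eqref{Eqn:product}, we may restrict the integral to the ball $|b-y|\leq\delta/2$ with an error $o(1)$. This ball lies in $\Lambda_\delta$, and both cutoffs equal one on it. By \eqref{Eqn:phase}, what remains is a constant times $n^de^{nr(x,y)}$ times the integral of the closed form
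\[q(x,y,b',b)\exp\big(-n(b'-x)^{\top}M(x,y,b',b)(b-y)\big)\,db'\wedge db\]
over the chain $(b',b)=(\bar y+\bar s,y+s)$, $|s|\leq\delta/2$. We translate this chain linearly to $(x+\bar s,y+s)$. On the boundary swept out, $|s|=\delta/2$ and $|b'-x-\bar s|\leq2\epsilon$, so
\[\re\big((b'-x)^{\top}Ms\big)\geq c\delta^2/2-C_0\epsilon\delta\geq c\delta^2/4.\]
Since $|e^{nr(x,y)}|\leq e^{n\eta}$ by \eqref{Eqn:gauss}, Stokes' theorem yields $H_n^q=e^{nr}a_n+o(1)$, where
\[a_n(x,y)=n^d\int_{|s|\leq\delta/2}q(x,y,x+\bar s,y+s)\,e^{-n\bar s^{\top}M(x,y,x+\bar s,y+s)s}\,dV(s).\]
The functions $a_n$ are holomorphic. Rescaling $s$ by $\sqrt n$ shows that they converge uniformly to $\pi^dq(x,y,x,y)/\det M(x,y,x,y)$. Moreover, $e^{nr}-1$ is divisible by $r$. The second preliminary fact now provides $h\in\calO(\widetilde W)$, independent of $q$, such that
\begin{align}
\label{Eqn:limit}
H_n^q(T)\to\big(q(x,y,x,y)\,h\big)(T).
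\end{align}
For $a\in\Lambda$ we have $r(a)=0$, and hence $h(\bar a,a)=\pi^d/\det M(\bar a,a,\bar a,a)>0$.

\textit{Step 3: the intertwiner.} Define $J_n:\calH\to L^2(\Lambda_\delta,\calH)$ by $(J_n\xi)(b)=n^{d/2}F_{n,b}(T)\xi$, and let $Z_j$ be multiplication by $b_j$. Apply \eqref{Eqn:limit} with $q$ equal to $1$, to $(b_j'-x_j)(b_j-y_j)$ and to $p(b',b)^2$. We obtain, in norm,
\[J_n^*J_n\to h(T),\qquad Z_jJ_n-J_nT_j\to0,\qquad\rho(Z)J_n\to0.\]
On a Hilbert space ultrapower of $L^2(\Lambda_\delta,\calH)$ along a free ultrafilter, $Z$ induces a commuting normal tuple $N$. The map $J\xi=(J_n\xi)_n$ satisfies $J^*J=h(T)$, $JT_j=N_jJ$ and $\rho(N)J=0$. Restricting $N$ to its reducing subspace $\ker\rho(N)$, we see that $J$ is an intertwiner. It detects each $a\in\Lambda$ by \eqref{Eqn:approx}, since $h(\bar a,a)>0$.
\end{proof}

As a first application, we extend Athavale's theorem.

\begin{theorem}
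\label{T:tuples}
Let $p$ be a Hermitian polynomial on $\C^d\times\C^d$. Suppose that $\{\rho\leq0\}$ contains the polynomial hull of each compact subset of $\Gamma$. Suppose also that at each $a\in\Gamma$, the complex Hessian of $\rho$ is positive definite on $\ker\partial\rho(a)$. Then every commuting tuple $T$ with $p(T)=0$ is similar to a part of a commuting normal tuple with spectrum in $\Gamma$.
\end{theorem}

\begin{proof}
Let $K$ be the polynomial hull of $\sap(T)$ and let $\Lambda=K\cap\Gamma$. For large $C$, the polynomial $r=p+Cp^2$ has positive definite complex Hessian on $\Lambda$. Since $\rho\leq0$ on $K$, the hypotheses of Proposition \ref{P:convex} hold with $U=\{\rho>-1/C\}$. As $\sap(T)\subseteq\Lambda$, Proposition \ref{P:glue} finishes the proof.
\end{proof}

The theorem applies to every strictly plurisubharmonic polynomial $\rho$. It also applies when $\rho$ defines a smoothly bounded, strongly pseudoconvex domain whose closure $\{\rho\leq0\}$ is polynomially convex.

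\section{On singular curves}

We return to a single operator. The next two propositions supply the roots needed for the necessity in Theorem \ref{T:sim}. In both, the singular point is $0$. Thus $c_{00}=c_{01}=c_{10}=0$ and $\Delta\rho(0)=4c_{11}$.

\begin{proposition}
\label{P:isolated}
Suppose that $c_{11}>0$, that $0$ is an isolated singular point of $\Gamma$ in the sense that $\Gamma$ has no other points near $0$, and that conditions (i) and (ii) of Theorem \ref{T:sim} fail at $0$. Then some root of $p$ is not similar to a part of a normal root.
\end{proposition}

\begin{proof}
Since (ii) fails, a punctured neighborhood of $0$ lies in a bounded component $\Omega$ of $\C\setminus\Gamma$. Let $\omega$ be the harmonic measure of $\Omega\cup\{0\}$ at $0$. Since (i) fails, there is a least $k\geq2$ with $c_{0k}\neq0$. By subharmonicity and Harnack's inequality, there is $M>0$ such that $|f_k|^2\leq M\int|f|^2d\omega$ for all polynomials $f=\sum f_jz^j$.

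Put $\kappa=-c_{11}/(2c_{0k})$. For $0<\epsilon\leq1$ and $h=\sum h_{ij}x^iy^j$, define
\[\ell_\epsilon(h)=h_{00}+\epsilon\,(h_{11}+\kappa h_{0k}+\bar\kappa h_{k0})+4|\kappa|^2M\epsilon^2\int h(\bar z,z)\,d\omega.\]
We have $\ell_\epsilon(p)=0$ by the choice of $\kappa$, and $\ell_\epsilon(x^iy^jp)=0$ for $i+j\geq1$ by the minimality of $k$. The form $\inner fg_\epsilon=\ell_\epsilon(\bar g(x)f(y))$ satisfies
\[\|f\|_\epsilon^2=|f_0|^2+\epsilon|f_1|^2+4|\kappa|^2M\epsilon^2\int|f|^2d\omega+2\epsilon\re(\kappa\overline{f_0}f_k).\]
The last term is bounded in modulus by half the sum of the others. Hence the form is positive, and multiplication by $z$ on the completion is a root $T_\epsilon$ of $p$ whose norm is bounded independently of $\epsilon$. Furthermore, $\|T_\epsilon1\|_\epsilon^2\geq\epsilon$ and $\|T_\epsilon^21\|_\epsilon^2\leq C\epsilon^2$.

The root $T=\bigoplus_nT_{1/n}$ therefore satisfies no inequality of the form $\|T\xi\|\leq C\|T^2\xi\|$. Every normal root satisfies one, because $0$ is isolated in $\Gamma$, and this property passes to parts and to similar operators.
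\end{proof}

The second construction is a version, for a corner, of the shift on a local Dirichlet space \cite{RS}.

\begin{proposition}
\label{P:corner}
Suppose that $c_{11}>0$, that the singular point $0$ is an accumulation point of $\Gamma$, and that condition (ii) of Theorem \ref{T:sim} fails at $0$. Then some root of $p$ is not similar to any subnormal operator.
\end{proposition}

\begin{proof}
After a rotation, $\rho(u+iv)=\lambda_1v^2+\lambda_2u^2+O(|u+iv|^3)$, where $\lambda_1\geq\lambda_2$ and $\lambda_1+\lambda_2>0$. Choose $0<\kappa<1$ with $\lambda_1\kappa^2+\lambda_2>0$. For small $\delta$, $\rho$ is positive on the sectors
\[\Sigma_\pm=\{u+iv:\pm v>\kappa|u|,\ |u+iv|<\delta\},\]
whose opening $\theta$ exceeds $\pi/2$. Near $0$ the function $\rho$ is convex in $v$. So any point close to $0$ at which $\rho>0$ can be joined to one of these sectors by a vertical segment in $\{\rho>0\}$. Since (ii) fails, one of the sectors, say $\Sigma_+$, lies in a bounded component $\Omega$ of $\C\setminus\Gamma$.

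For $0<t<\delta$, let $\omega_t$ be the harmonic measure of $\Omega$ at $it$, and put $m_t=\int|z|^2d\omega_t$. The harmonic extension of $|z|^2$ from $\partial\Omega$ dominates $|z|^2$. By the maximum principle, it dominates $\delta^{2-\pi/\theta}\re\big((-iz)^{\pi/\theta}\big)$ on $\Sigma_+$. As $\pi/\theta<2$, we conclude that
\begin{align}
\label{Eqn:harmonic}
t^2/m_t\to0\quad\text{as }t\to0.
\end{align}
Let $\nu$ be a weak-star limit of the probability measures $|z|^2\omega_t/m_t$ along a sequence $t\to0$. All limits below are taken along this sequence.

Put $X=\overline\Omega$. For a rational function $f$ with poles off $X$, let $f^\flat=(f-f(0))/z$ and
\[\|f\|^2=|f(0)|^2+\int|f^\flat|^2d\nu=|f(0)|^2+\lim\frac1{m_t}\int|f-f(0)|^2d\omega_t.\]
Since $(gf)^\flat=gf^\flat+f(0)g^\flat$, each such rational function $g$ acts boundedly on the Hilbert space associated with this seminorm. Let $T$ be multiplication by $z$, so that $\sigma(T)\subseteq X$. Because $\rho$ vanishes at $0$ and on $\partial\Omega$, expanding the inner product gives
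\[\inner{p(T)f}{f}=-\lim\frac2{m_t}\re\Big(\overline{f(0)}\,p(0,it)f(it)\Big).\]
This is zero by \eqref{Eqn:harmonic}, as $p(0,y)=O(y^2)$. Hence $T$ is a root of $p$.

Let $R(X)$ be the uniform closure of the rational functions with poles off $X$. We claim that $0$ is a peak point for $R(X)$. Indeed, $0$ is a non-isolated zero of some irreducible real factor $q(u,v)$ of $\rho$. Only finitely many zeros of $q$ are critical points, so $q$ takes both signs in every neighborhood of $0$. We may assume that $q>0$ on $\Omega$. One of the finitely many components of $\{q<0\}$ has $0$ in its closure. Thus $0$ lies on the boundary of a component of $\C\setminus X$, and the claim follows from Curtis's criterion \cite[Section VIII.4]{Gamelin}.

Now suppose that $T$ is similar to a subnormal operator. The spectrum of a subnormal operator is a spectral set, so
\begin{align}
\label{Eqn:spectral}
\int|f^\flat|^2d\nu\leq\|f(T)1\|^2\leq C\sup_X|f|^2.
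\end{align}
There is no nonzero bounded point derivation at a peak point, and $f^\flat(0)=f'(0)$. It follows that $\nu(\{0\})=0$. Put $d\mu=|z|^{-2}d\nu$. If $f$ is rational and $f(0)=0$, then $f^2/|z|^2$ is bounded and continuous on $X\setminus\{0\}$, and \eqref{Eqn:harmonic} gives
\[\int f^2d\mu=\lim\frac{f(it)^2}{m_t}=0.\]
By \eqref{Eqn:spectral}, the identity $\int f^2d\mu=0$ extends to all $f\in R(X)$ with $f(0)=0$. Take $f=(1-g)^{1/2}$, where $g\in R(X)$ peaks at $0$. Since $\re(1-g)>0$ on $X\setminus\{0\}$, we get $\mu=0$. This is impossible, as $\nu$ has mass one.
\end{proof}

We can now answer Question 2.

\begin{poSim}
For the necessity, move a given singular point to $0$. If $c_{11}=0$, then a nonzero nilpotent $2\times2$ matrix is a root, and it is not similar to a subnormal operator. Otherwise we may assume that $c_{11}>0$, replacing $p$ by $-p$ if needed. Propositions \ref{P:isolated} and \ref{P:corner} then show that (i) or (ii) holds.

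For the sufficiency, let $T$ be a root of $p$. By Propositions \ref{P:glue} and \ref{P:regular}, we need only detect the singular points $a\in\sap(T)$.

Suppose first that (i) holds at $a$. Since $p$ is Hermitian, $p=(x-\bar a)(y-a)u$ for some polynomial $u$, and $4u(\bar a,a)=\Delta\rho(a)\neq0$. Let $\calM$ be the closure of $(T-a)\calH$. From $(T-a)^*u(T)(T-a)=0$ we see that $T|_\calM$ is a root of $u$. By \eqref{Eqn:approx}, $T-a$ is bounded below on $\calM$. The orthogonal projection $J$ onto $\calM^\perp$ satisfies $JT=aJ$, and
\[\|\xi-J\xi\|\leq C\|(T-a)(\xi-J\xi)\|\leq C\big(\|(T-a)\xi\|+\|J\xi\|\big).\]
So $J$ is an intertwiner that detects $a$.

We treat the points satisfying (ii) by means of Proposition \ref{P:convex}. Call a sign $e\in\{1,-1\}$ \textit{admissible} at $a\in\Gamma$ if all points of $\{e\rho>0\}$ near $a$ belong to $G$ and, in case $a$ is singular, $e\Delta\rho(a)>0$. Let $\Gamma'$ be the set of points that have an admissible sign. It is open in $\Gamma$ and contains every singular point satisfying (ii).

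The set $\Gamma\setminus\Gamma'$ is also open in $\Gamma$. A singular point in it satisfies (i), and the factorization above shows that it is isolated in $\Gamma$. At a regular point in it, the two local sides of $\Gamma$ are connected and are not contained in $G$, so they are disjoint from $G$. Hence no nearby point belongs to $\Gamma'$.

Let $K$ be the polynomial hull of $\sap(T)$. It is disjoint from $G$, and $\Lambda=K\cap\Gamma'$ is compact. For $e=\pm1$, let $\Lambda^e$ consist of those $a\in\Lambda$ that either lie in the closure of $K\cap\{e\rho<0\}$, or are singular with $e\Delta\rho(a)>0$. These two sets are compact, because $\Delta\rho$ does not vanish at singular points. They are disjoint, because $a\notin\Lambda^{-e}$ when $e$ is admissible at $a$. By the Weierstrass theorem, there is a Hermitian polynomial $m$ with $em>0$ on $\Lambda^e$ for both signs. Put
\[r=mp+Cp^2.\]
Then $r(T)=0$, and $r=0$ on $\Lambda$. On $\Gamma$ we have $\Delta r=\Delta(m\rho)+2C|\nabla\rho|^2$, which equals $m\Delta\rho>0$ at the singular points of $\Lambda$. By compactness, we may fix $C$ so large that $\Delta r>0$ on $\Lambda$.

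Finally, suppose that points $z_n\in K\setminus\Lambda$ converge to some $a\in\Lambda$. Since $\Gamma'$ is open in $\Gamma$, we have $\rho(z_n)\neq0$ for large $n$. If $e\rho(z_n)<0$ along a subsequence, then $a\in\Lambda^e$, and
\[r(z_n)=\rho(z_n)\big(m(z_n)+C\rho(z_n)\big)<0\]
eventually along that subsequence. Therefore $r<0$ on $(K\cap U)\setminus\Lambda$ for some neighborhood $U$ of $\Lambda$. By Proposition \ref{P:convex}, every point of $\Lambda$ is detected, and the proof is complete.
\end{poSim}

\begin{example}
Let $\rho$ be the product of the equations of the three lines that bound a triangle. The singular points are the vertices. The Laplacian vanishes at a vertex exactly when the angle there is right. Otherwise $\rho(z)\Delta\rho(a)$ is positive precisely in the two obtuse sectors at the vertex $a$. By Theorem \ref{T:sim}, all roots are similar to parts of normal roots if and only if the triangle is acute. For an obtuse triangle, every matrix root is diagonalizable, and yet Proposition \ref{P:corner} gives a root that is not similar to any subnormal operator.
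\end{example}

\begin{thebibliography}{99}

\bibitem{Agler} J. Agler, The Arveson extension theorem and coanalytic models, Integral Equations Operator Theory 5 (1982), 608--631.

\bibitem{AHS} J. Agler, J. W. Helton, M. Stankus, Classification of hereditary matrices, Linear Algebra Appl. 274 (1998), 125--160.

\bibitem{AS} J. Agler, M. Stankus, $m$-isometric transformations of Hilbert space II, Integral Equations Operator Theory 23 (1995), 1--48.

\bibitem{Athavale} A. Athavale, On the intertwining of joint isometries, J. Operator Theory 23 (1990), 339--350.

\bibitem{BBS} R. Berman, B. Berndtsson, J. Sj\"ostrand, A direct approach to Bergman kernel asymptotics for positive line bundles, Ark. Mat. 46 (2008), 197--217.

\bibitem{DEY} M. A. Dritschel, D. Est\'evez, D. Yakubovich, Resolvent criteria for similarity to a normal operator with spectrum on a curve, arXiv:1704.08135.

\bibitem{DK} B. P. Duggal, I. H. Kim, Operator roots of polynomials: iso-symmetric operators, arXiv:2010.15474.

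\bibitem{Gamelin} T. W. Gamelin, Uniform Algebras, Prentice-Hall, 1969.

\bibitem{GR} R. C. Gunning, H. Rossi, Analytic Functions of Several Complex Variables, Prentice-Hall, 1965.

\bibitem{Hormander} L. H\"ormander, An Introduction to Complex Analysis in Several Variables, 3rd ed., North-Holland, 1990.

\bibitem{Le} T. Le, Decomposing algebraic $m$-isometric tuples, J. Funct. Anal. 278 (2020).

\bibitem{Muller} V. M\"uller, Spectral Theory of Linear Operators and Spectral Systems in Banach Algebras, 2nd ed., Birkh\"auser, 2007.

\bibitem{Putinar} M. Putinar, Hyponormal operators are subscalar, J. Operator Theory 12 (1984), 385--395.

\bibitem{PS1} M. Putinar, C. Scheiderer, Sums of Hermitian squares on pseudoconvex boundaries, Math. Res. Lett. 17 (2010), 1047--1053.

\bibitem{PS2} M. Putinar, C. Scheiderer, Quillen property of real algebraic varieties, arXiv:1304.0947.

\bibitem{Rabaoui} R. Rabaoui, Some results on higher order isosymmetries in semi-Hilbertian spaces, arXiv:2101.07363.

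\bibitem{RS} S. Richter, C. Sundberg, A formula for the local Dirichlet integral, Michigan Math. J. 38 (1991), 355--379.

\bibitem{Rosenblum} M. Rosenblum, On the operator equation $BX-XA=Q$, Duke Math. J. 23 (1956), 263--269.

\bibitem{StankusThesis} M. Stankus, Isosymmetric Linear Transformations on Complex Hilbert Space, Ph.D. thesis, University of California, San Diego, 1993. \url{https://digitalcommons.calpoly.edu/math_fac/19}

\bibitem{Stankus} M. Stankus, $m$-Isometries, $n$-symmetries and other linear transformations which are hereditary roots, Integral Equations Operator Theory 75 (2013), 301--321.

\bibitem{NF} B. Sz.-Nagy, C. Foias, Harmonic Analysis of Operators on Hilbert Space, North-Holland, 1970.

\end{thebibliography}

\end{document}
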